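\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\ct}{\mathtt{c}}
\newcommand{\xt}{\mathtt{x}}
\newcommand{\yt}{\mathtt{y}}
\newcommand{\Dcl}{\mathcal{D}}

\title{Computing commutator length is hard\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuer proved that commutator length is NP-hard to compute in groups which retract onto a non-abelian free group. We remove the retraction. It suffices that a finite index subgroup acts on a hyperbolic space with two independent, inequivalent loxodromic elements. In every such finitely generated group it is NP-hard even to approximate commutator length within a universal factor $1+\epsilon$.

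This covers acylindrically hyperbolic groups and large groups. For non-elementary hyperbolic groups the decision problem is NP-complete. For finitely generated subgroups of mapping class groups, of $\mathrm{Out}(F_n)$ and of Coxeter groups, it is in P if the subgroup is virtually abelian and NP-hard otherwise.

The main step is a polynomial time reduction from free groups which preserves commutator length exactly.
\end{abstract}

\section{Introduction}

The \emph{commutator length} $\cl_G(g)$ of an element $g\in[G,G]$ is the least $k$ for which the equation
$$
g=[x_1,y_1]\cdots[x_k,y_k]
$$
has a solution in $G$. In topological terms, it is the least genus of an oriented surface bounded by $g$.

In free groups it can be computed \cite{GT,Culler,Bardakov}, and for fixed $k$ the inequality $\cl(g)\le k$ can be tested in polynomial time; see \cite{BIF,Wang} for recent algorithms. Following Heuer \cite{Heuer}, we let $k$ vary.

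\begin{defn*}[CL-$G$]
Fix a finite generating set of $G$. An instance of CL-$G$ consists of a word representing some $g\in[G,G]$ and an integer $k\ge0$ written in unary. The question is whether $\cl_G(g)\le k$.
\end{defn*}

Heuer showed that CL-$G$ is NP-complete for non-abelian free groups, and deduced hardness for groups which retract onto one. Such groups have infinite abelianization. His theorem therefore leaves out hyperbolic groups with property (T), for example, and the mapping class groups of closed surfaces. We replace the retraction by a geometric condition due to Bestvina and Fujiwara \cite{BF}, and impose it only on a finite index subgroup.

\begin{defn*}[Property (S)]
Two loxodromic elements of a group acting on a hyperbolic space are \emph{separated} if translates of their quasi-axes overlap only along segments of uniformly bounded length; see Definition \ref{defn:sep}. A group has \emph{property} (S) if some finite index subgroup acts on a hyperbolic space with two separated loxodromic elements.
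\end{defn*}

The action need not be proper, cobounded or acylindrical. Property (S) holds whenever a finite index subgroup has an acylindrically hyperbolic quotient, and so for all groups in Heuer's theorem. It also holds for non-ascending HNN extensions such as $\mathrm{BS}(2,3)$; see Lemma \ref{lemma:examples}.

\begin{theorem}\label{theorem:main}
There is an absolute constant $\epsilon>0$ such that for every finitely generated group $G$ with property (S) it is NP-hard, given $g\in[G,G]$ and $k\geq 1$, to distinguish between
$$
\cl_G(g)=k\qquad\text{and}\qquad\cl_G(g)>(1+\epsilon)k.
$$
In particular CL-$G$ is NP-hard. If $G$ is a non-elementary hyperbolic group, then CL-$G$ is NP-complete.
\end{theorem}

Membership in NP does not follow from (S), which allows an unsolvable word problem. In several families of groups Theorem \ref{theorem:main} accounts for all hard cases.

\begin{corr}\label{corr:dichotomy}
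Let $G$ be finitely generated.
\begin{itemize}
\item[(i)] Suppose that $G$ embeds in a hyperbolic group, the mapping class group of an orientable surface of finite type, $\mathrm{Out}(F_n)$, a Coxeter group or a right-angled Artin group. Then CL-$G$ is in P if $G$ is virtually abelian, and NP-hard otherwise.
\item[(ii)] Suppose that $G$ is a one-relator group. Then CL-$G$ is in P if $G$ is solvable, and NP-hard otherwise.
\end{itemize}
\end{corr}

The closest earlier result for hyperbolic groups is due to Kharlampovich, Mohajeri, Taam and Vdovina \cite{KMTV}: solvability of general quadratic equations is NP-complete in non-cyclic torsion-free hyperbolic groups. This puts CL-$G$ in NP for these groups, but it does not give hardness for the particular equations above.

\subsection*{Method}

Let $F_n$ be the free group of rank $n$. Most of the article is devoted to the following reduction.

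\begin{theorem}\label{theorem:transfer}
Let $G$ have property (S). There are $f_\at,f_\bt,f_\ct\in G$ and an algorithm which, in time polynomial in $n$, writes down a homomorphism $\varphi_n\colon F_n\to\langle f_\at,f_\bt,f_\ct\rangle$ such that
$$
\cl_G(\varphi_n(w))=\cl_{F_n}(w)
$$
for all $w\in[F_n,F_n]$ of length at most $n$.
\end{theorem}

Thus any constant factor within which commutator length is hard to approximate in free groups is also hard in $G$.

The homomorphism $\varphi_n$ replaces each letter by many recognizable markers. We cut a surface bounded by $\varphi_n(w)$ into discs along a graph which is short near the boundary, and approximate the boundaries of the discs by trees. Some family of markers avoids all branch points, and it yields a pairing of the letters of $w$. Using small cancellation words to lift solutions to a free group is an idea of Merzlyakov. See Andr\'e--Fruchter \cite{AF} for a qualitative version in acylindrically hyperbolic groups, and Calegari--Walker \cite{CW} for stable commutator length in free groups. Here we need polynomial bounds in the genus, without any properness.

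Finite index subgroups cause a further difficulty. A cover of our surface bounds several copies of $w$, and these may bound more efficiently together than apart. We show that either translation lengths distinguish the copies, or the action can be replaced by an action of a larger subgroup.

The second ingredient is a gap version of Heuer's theorem. It follows from the PCP theorem and a formula relating commutator length to cycle packings. We do not try to optimize the constant.

\begin{theorem}\label{theorem:gap}
There is an $\epsilon>0$ such that it is NP-hard, given a free basis, a word $w$ in the commutator subgroup of the free group $F$ on this basis, and $k\ge1$, to distinguish between $\cl_F(w)=k$ and $\cl_F(w)>(1+\epsilon)k$.
\end{theorem}

\subsection*{Organization of this article}

Section \ref{sec:prelim} collects background. Theorem \ref{theorem:transfer} is proved in Section \ref{sec:transfer} and Theorem \ref{theorem:gap} in Section \ref{sec:gap}. Section \ref{sec:main} contains the proofs of Theorem \ref{theorem:main} and Corollary \ref{corr:dichotomy}.

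\section{Preliminaries}\label{sec:prelim}

We recall pairings in Section \ref{subsec:pairings} and hyperbolic geometry in Section \ref{subsec:hyp}, and discuss property (S) in Section \ref{subsec:sep}. Surfaces are compact, connected and oriented, with non-empty boundary.

\subsection{Commutator length and pairings}\label{subsec:pairings}

Let $S_k$ be the surface of genus $k$ with one boundary component. Then $\cl_G(g)\le k$ if and only if some homomorphism $\pi_1(S_k)\to G$ sends the boundary to $g$. Commutator length is conjugation invariant and does not increase under homomorphisms.

Let $F$ be free and let $1\ne w\in[F,F]$ be cyclically reduced. A \emph{pairing} of $w$ partitions the occurrences of letters in $w$ into mutually inverse pairs. A \emph{corner} is an occurrence $\xt\yt$ of two cyclically consecutive letters. A pairing permutes the corners by sending $\xt\yt$ to the corner which begins with the partner of $\yt$. Write $w$ along one side of an annulus and attach an untwisted band to the other side for each pair. If the permutation has $v$ orbits, the resulting surface has genus
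\begin{equation}\label{eq:genus}
\frac{|w|}4-\frac v2+\frac12 .
\end{equation}

\begin{thm}[\cite{Culler,Bardakov}]\label{thm:pairing}
The minimum of \eqref{eq:genus} over all pairings of $w$ is $\cl_F(w)$.
\end{thm}

\subsection{Hyperbolic spaces}\label{subsec:hyp}

A \emph{hyperbolic space} $(X,d)$ is a Gromov hyperbolic geodesic space with a base point $o$. Actions are by isometries. The \emph{translation length} of an isometry $g$ is $\tau(g)=\lim d(o,g^no)/n$, and $g$ is \emph{loxodromic} if $\tau(g)>0$. Two loxodromics are \emph{independent} if they share no fixed point at infinity. We use four standard facts.

\begin{itemize}
\item[(H1)] \emph{Tree approximation} \cite[Chapter 2]{GdlH}. Every set of $l\ge2$ points of $X$ maps to a metric tree so that no distance increases and none decreases by more than $O(\log l)$.

\item[(H2)] \emph{Linear filling} \cite[III.H.2]{BH}. For every large $D$ there is a $C$ with the following property. A cyclic sequence of $l\ge1$ points with steps of length at most $D$ extends to a map on the vertices of a triangulated disc with at most $Cl$ triangles, under which adjacent vertices are at distance at most $D$.

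\item[(H3)] \emph{Local to global} \cite[Section 3]{Gouezel}. For every $C$ there is a $C'$ such that $d(o,g^2o)\ge2d(o,go)-C$ implies $\tau(g)\ge d(o,go)-C'$. If also $d(o,go)>C'$, then every geodesic $[o,g^lo]$ passes within $C'$ of $g^io$ for $0\le i\le l$.

\item[(H4)] \emph{Schottky sets} \cite[Section 3]{Gouezel}. Suppose that $H$ acts on $X$ with two independent loxodromics, and let $\theta>0$. There are a finite non-empty set $\Sigma\subset H$ and a constant $C$ such that, for all $u,v\in H$, the inequality
$$
d(o,usvo)\ge d(o,uo)+d(o,vo)-C
$$
fails for at most $\theta|\Sigma|$ elements $s\in\Sigma$.
\end{itemize}

\subsection{Separated loxodromics}\label{subsec:sep}

The \emph{overlap} of two pairs of points is
$$
\ov(x,y;x',y')=\tfrac12\,\bigl|d(x,y')+d(y,x')-d(x,x')-d(y,y')\bigr|.
$$
In a tree this is the length of $[x,y]\cap[x',y']$. In a hyperbolic space it is, up to an additive constant, the length for which the two geodesics fellow travel.

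\begin{defn}\label{defn:sep}
Let $H$ act on $X$. Two loxodromics $p,q\in H$ are \emph{separated} under $H$ if
$$
\omega(p,q)=\sup\{\ov(p^io,p^jo;hq^ko,hq^lo)\mid h\in H,\ i,j,k,l\in\Z\}<\infty .
$$
\end{defn}

Separated elements are independent. Separation is unaffected by changing $o$, by taking non-zero powers, and by conjugating either element in $H$. In the notation of \cite{BF} it reads $p\not\sim q^{\pm1}$. By \cite[Proposition 2]{BF}, separated elements exist as soon as there are independent loxodromics with $p\not\sim q$.

A loxodromic is \emph{WWPD} if any two translates of a quasi-axis either have the same endpoints or fellow travel for a uniformly bounded length. Loxodromics of acylindrical actions are WWPD.

\begin{lemma}\label{lemma:examples}
A group has property (S) if one of its quotients or finite index subgroups does. The following groups have property (S):
\begin{enumerate}
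\item groups acting with two independent loxodromics and with a WWPD element, in particular acylindrically hyperbolic groups \cite{Osin};
\item HNN extensions in which both associated subgroups are proper.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate. For (1), let $p$ be WWPD with quasi-axis $\ell$, let $s$ be a loxodromic independent of $p$, and put $q=p^ns^n$. For large $n$ the element $q$ is loxodromic, and its quasi-axis follows each $q^i\ell$ for longer than the WWPD bound. A translate of $\ell$ which followed sufficiently many periods of $q$ would have the same endpoints as both $q^i\ell$ and $q^{i+1}\ell$ for some $i$. These two lines have different endpoints, so $p$ and $q$ are separated.

For (2), use the Bass--Serre tree with its invariant edge orientation. The axis of the stable letter $t$ is coherently oriented. There is a cyclically reduced element $txt^{-1}y$ with $x,y$ in the base group, and along its axis the orientations alternate. Translates of the two axes share at most one edge.
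\end{proof}

\section{CL-$F$ and CL-$G$}\label{sec:transfer}

In this section we prove Theorem \ref{theorem:transfer}. We choose an action and three elements in Section \ref{subsec:three}, and cut surfaces into discs in Section \ref{subsec:diagrams}. The homomorphism is defined in Section \ref{subsec:phi}. In Section \ref{subsec:markers} we turn surfaces into pairings, and in Section \ref{subsec:finish} we count genera.

\subsection{Three loxodromics}\label{subsec:three}

We write $f^t=tft^{-1}$.

\begin{prop}\label{prop:three}
Let $G$ have property (S). There are a finite index subgroup $G_0$ acting on a hyperbolic space $X$ and elements $f_\at,f_\bt,f_\ct$, all of whose conjugates lie in $G_0$, such that for all $t,t'\in G$:
\begin{enumerate}
\item $f_\at^t$, $f_\bt^t$ and $f_\ct^t$ are loxodromic;
\item $f_\xt^t$ and $f_\yt^{t'}$ are separated under $G_0$ for distinct $\xt,\yt\in\{\at,\bt,\ct\}$;
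\item $\tau(f_\at^t)\ne\tau(f_\at^{t'})$ whenever $G_0t\ne G_0t'$.
\end{enumerate}
\end{prop}

Let a finite index subgroup $H$ act on a hyperbolic space $Y$ with separated loxodromics $p,q$. After passing to the normal core of $H$ and to powers of $p$ and $q$, we may assume that $H$ is normal. Let $R\ni1$ be a transversal for $H$ in $G$. For $h\in H$ and $t\in G$ put
$$
|h|_t=d(o,h^to)\qquad\text{and}\qquad\tau_t(h)=\tau(h^t).
$$
The function $\tau_t$ depends only on $Ht$. The set
$$
G_0=\{t\in G\mid\tau_t=\tau_1\}
$$
is a subgroup containing $H$, and $\tau_t=\tau_{t'}$ if and only if $G_0t=G_0t'$. In this subsection, implied constants depend only on these fixed data.

We first avoid cancellation in all the conjugate actions at once. For related constructions see \cite{CU,CuiWan}.

\begin{claim}\label{claim:extension}
There is a finite set $\Sigma\subset H$ such that for all $u,v\in H$ some $s\in\Sigma$ satisfies $|usv|_t\ge|u|_t+|v|_t-O(1)$ for every $t\in R$.
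\end{claim}

\begin{proof}
Apply (H4) with $\theta<1/|R|$ to each of the actions $h\cdot y=h^ty$, obtaining sets $\Sigma_t$. Let $s=\prod_{t\in R}s_t$, in a fixed order, with the $s_t\in\Sigma_t$ uniform and independent. Fix $t$, condition on the other factors and absorb them into $u$ and $v$. This changes lengths by $O(1)$, so the inequality for $t$ fails with probability at most $\theta$. Hence some $s$ satisfies all the inequalities.
\end{proof}

For $u\in H$, apply the claim with $v=u$ and put $\bar u=us$. Then $|\bar u^2|_t\ge2|\bar u|_t-O(1)$, so (H3) gives
\begin{equation}\label{eq:closing}
\tau_t(\bar u)=|u|_t+O(1)\qquad\text{for all }t\in R.
\end{equation}
Thus translation lengths determine distances up to a bounded error, as in Furman's marked length spectrum theorem \cite{Furman}. This is what allows $G_0$ to act.

\begin{claim}\label{claim:action}
The group $G_0$ acts on a hyperbolic space $X$ in such a way that distances in the $H$-orbits of the base points of $X$ and $Y$ agree up to $O(1)$.
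\end{claim}

\begin{proof}
Let $R_0=R\cap G_0$. By \eqref{eq:closing}, $|u|_t=|u|_1+O(1)$ for all $u\in H$ and $t\in R_0$. Define an $H$-equivariant map $\pi\colon G_0\to Y$ by $\pi(ht)=ho$ for $t\in R_0$, and put
$$
d_0(g,g')=\max_{t\in R_0}d(\pi(tg),\pi(tg')).
$$
The term belonging to $t$ depends only on $Ht$, so $d_0$ is a left invariant pseudometric on $G_0$. For $h\in H$ we have $\pi(th)=h^to$, and hence $d_0(h,h')=d(ho,h'o)+O(1)$ on $H$. Every element of $G_0$ is at bounded distance from $H$. Therefore $d_0$ satisfies Gromov's four point condition. Let $X$ be the injective hull of the associated metric space. By \cite{Lang}, the injective hull of a metric space satisfying the four point condition is geodesic and hyperbolic, and isometric actions extend to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
It suffices to find $f_\at,f_\bt,f_\ct\in H$ which satisfy (1)--(3) in $Y$, with separation under $H$. Indeed, Claim \ref{claim:action} carries these properties to $X$. Moreover, if $g=hs$ with $h\in H$ and $s\in R_0$, then $g(f^{t'})^ko$ is at bounded distance from $h(f^{st'})^ko$. So separation of all conjugates under $H$ implies their separation under $G_0$.

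Choose a list $z_1,\dots,z_l\in H$ which contains $t^{-1}pt$ and $t^{-1}qt$ for all $t\in R$ and, whenever $\tau_t\ne\tau_{t'}$, an element on which these functions differ. Finitely many hyperplanes cannot contain all positive integer vectors. After replacing the $z_i$ by positive powers we may therefore assume that the positive numbers $\lambda_t=\sum_i\tau_t(z_i)$ satisfy $\lambda_t\ne\lambda_{t'}$ whenever $\tau_t\ne\tau_{t'}$.

Repeated use of Claim \ref{claim:extension} gives an element
$$
u_n=z_1^ns_1z_2^n\cdots s_{l-1}z_l^n\qquad\text{with}\qquad|u_n|_t=\sum_i|z_i^n|_t+O(1)
$$
for all $t\in R$. Let $f_n=\bar u_n$. By \eqref{eq:closing}, $\tau_t(f_n)=n\lambda_t+o(n)$. So $f_n$ satisfies (1) and (3) for large $n$.

We claim that if $n$ is large, $t\in R$, and a loxodromic $h\in H$ is not separated from $f=f_n^t$, then
\begin{equation}\label{eq:omega}
\omega(h,p)\ge n\tau(p)-O(1)\qquad\text{and}\qquad\omega(h,q)\ge n\tau(q)-O(1),
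\end{equation}
with constants independent of $h$ and $n$. Translates of geodesics $[o,h^ko]$ fellow travel with geodesics $[o,f^jo]$ for arbitrarily long. By (H3), one such translate $\gamma$ passes within $O(1)$ of two consecutive points $f^io,f^{i+1}o$. The factorization of $f$ joins these points by a broken geodesic whose length exceeds their distance by $O(1)$. Its corners therefore lie within $O(1)$ of $\gamma$. Among its sides are $H$-translates of $[o,p^{en}o]$ and $[o,q^{e'n}o]$ for some $e,e'\ge1$. This proves \eqref{eq:omega}.

Since $\omega(p,q)<\infty$, taking $h=p$ shows that $\omega(f_n^t,p)<\infty$ for all large $n$ and all $t\in R$. For such an $n$ and sufficiently large $n'$, the first inequality of \eqref{eq:omega}, applied with $n'$, shows that $f_n^t$ is separated from $f_{n'}^{t'}$ for all $t,t'\in R$. Conjugating in $H$ extends this to all $t,t'\in G$. Take $f_\at,f_\bt,f_\ct$ to be $f_n,f_{n'},f_{n''}$ with $1\ll n\ll n'\ll n''$.
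\end{proof}

\subsection{Cutting diagrams into discs}\label{subsec:diagrams}

Let a group $G_0$ act on a hyperbolic space $X$, and fix $D$ and $C$ as in (H2). A \emph{diagram} on a surface $S$ consists of
\begin{itemize}
\item a triangulation of $S$, in which loops and multiple edges are allowed,
\item a homomorphism $\rho\colon\pi_1(S)\to G_0$, and
\item a $\rho$-equivariant map $\xi$ from the vertices of the universal cover to $X$, under which adjacent vertices are at distance at most $D$.
\end{itemize}
Diagrams on surfaces were used for quadratic equations by Ol'shanskii \cite{Olshanskii}.

Given $\rho$, any equivariant boundary values with steps of length at most $D$ extend to a diagram. Indeed, extend $\xi$ equivariantly over any triangulation, subdivide the interior edges along geodesics, and fill by (H2). A diagram is \emph{minimal} if it has the fewest triangles for its homomorphism and boundary values.

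The \emph{faces} of a subgraph $\Gamma\supset\partial S$ are the components of $S\setminus\Gamma$. If a face is an open disc, its boundary walk lifts to a closed walk, which we may refill by (H2). So in a minimal diagram a disc face of perimeter $l$ contains at most $Cl$ triangles.

The \emph{depth} of a vertex is its distance from $\partial S$ in the $1$-skeleton. The depth of a triangle is the least depth of its vertices. Let $A(r)$ be the number of triangles of depth less than $r$, and let $\alpha(r)=A(r+1)-A(r)$.

\begin{lemma}\label{lemma:cut}
Consider a minimal diagram on $S$ with $L$ boundary edges, and let $\beta\ge2-\chi(S)$. The following hold with constants depending only on $C$.
\begin{itemize}
\item[(i)] $A(r)=O(L+\beta r)$ for all $r\ge1$.
\item[(ii)] For every integer $N\ge1$ there are a subgraph $\Gamma\supset\partial S$ with disc faces and at most $2\beta$ vertices cutting $\partial S$ into arcs, such that each arc is a subwalk of the boundary walk of a face. The walks containing these arcs have in total $O(L/N+\beta N)$ further edges.
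\end{itemize}
\end{lemma}

\begin{proof}
At each interior vertex choose an edge descending to smaller depth. Together with $\partial S$ these edges form a graph $\Theta$ with Euler characteristic $0$ and connected complement. Starting from the whole $1$-skeleton, repeatedly delete an edge outside $\Theta$ which has different faces on its two sides. We end with a single disc face. By Euler's formula, $1-\chi(S)<\beta$ edges outside $\Theta$ remain. Now remove pendant edges for as long as possible. The resulting graph $\Gamma_0$ is connected and has a single disc face. It consists of $\partial S$, fewer than $\beta$ edges, and the descending paths from their endpoints. At most $\beta(2r+1)$ interior edges of $\Gamma_0$ have both ends at depth at most $r$.

Fix $r\ge1$. Call a triangle \emph{shallow} if it has depth less than $r$, and call an edge a \emph{frontier} edge if it lies between a shallow triangle and one which is not shallow. The latter triangle has depth $r$, as do both ends of the edge. So there are at most $3\alpha(r)$ frontier edges. Add them to $\Gamma_0$, and let $\Gamma_r$ be the component containing $\Gamma_0$. It arises from $\Gamma_0$ by attaching one edge at a time, so its faces are discs.

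No frontier edge enters a face of $\Gamma_r$ from its boundary. Hence the triangles of a face which touch its boundary walk are either all shallow or all not shallow. In the first case call the face shallow. Every shallow triangle lies in a shallow face: descend from one of its vertices of depth less than $r$ until $\Gamma_r$ is first reached. Apart from the $L$ edges of $\partial S$, the boundary walks of the shallow faces have at most
\begin{equation}\label{eq:perimeter}
2\beta(2r+1)+3\alpha(r)
\end{equation}
edges in total. By minimality,
$$
A(r)\le C\bigl(L+2\beta(2r+1)+3\alpha(r)\bigr).
$$
Put $B(r)=A(r)-C(L+2\beta(2r+1))-12C^2\beta$. Then
$$
B(r+1)-B(r)=\alpha(r)-4C\beta\ge B(r)/(3C).
$$
If $B$ were ever positive, it would remain positive. But $A$ is bounded, so $B(r)\to-\infty$. Hence $B\le0$, which is (i).

By (i), some $r$ with $N\le r<2N$ has $\alpha(r)=O(L/N+\beta)$. Take $\Gamma=\Gamma_r$. The bound in (ii) follows from \eqref{eq:perimeter}. Cut $\partial S$ at the vertices where interior edges of $\Gamma$ meet it. These edges belong to $\Gamma_0$, so there are fewer than $2\beta$ such vertices. Every boundary component contains one, unless $S$ is a disc, in which case we cut at any one vertex.
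\end{proof}

\subsection{The homomorphism $\varphi_n$}\label{subsec:phi}

Fix the data of Proposition \ref{prop:three}. Let $T$ be a set of representatives for the cosets $G_0t$ and let $m=|T|$. Choose $D$ in (H2) larger than all $d(o,f_\xt^to)$ with $t\in T$ and $\xt\in\{\at,\bt,\ct\}$. For the rest of Section \ref{sec:transfer}, implied constants depend only on these choices. Put
$$
\beta=3mn,\qquad K=C_0\beta^2,\qquad M=n(K+2),\qquad N=N_0+mM(4M+1),
$$
where $C_0$ and $N_0$ are integer constants to be chosen in Section \ref{subsec:markers}.

Enumerate the integers in $(M,2M]$ as $e(i,j)$, for $1\le i\le n$ and $0\le j\le K+1$. For a basis $\xt_1,\dots,\xt_n$ of $F_n$ define $\psi\colon F_n\to F(\at,\bt,\ct)$ by
$$
\psi(\xt_i)=\ct(\at\bt)^{e(i,0)}\,\ct(\at\bt)^{e(i,1)}\cdots\ct(\at\bt)^{e(i,K+1)}.
$$
Let $\varphi_n$ be $\psi$ followed by the substitution $\at\mapsto f_\at^N$, $\bt\mapsto f_\bt^N$, $\ct\mapsto f_\ct^N$. It can be written down in time polynomial in $n$.

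Let $w\ne1$ be cyclically reduced of length at most $n$, and let $W$ be the cyclic reduction of $\psi(w)$, viewed as a cyclic word. Then $m|W|\le N$. Cancellation occurs only at corners $\xt_i\xt_l^{-1}$ and $\xt_i^{-1}\xt_l$ with $i\ne l$, where it leaves
$$
\ct(\at\bt)^{e(i,K+1)-e(l,K+1)}\ct^{-1}\qquad\text{and}\qquad\ct^{-1}(\at\bt)^{e(l,0)-e(i,0)}\ct
$$
respectively. The new exponents are non-zero and less than $M$ in absolute value. So $W$ is a product of words $\ct^{\pm1}(\at\bt)^e$ with $e\ne0$. The \emph{colour} of a letter of $W$ is that letter without its sign. Consecutive letters have different colours.

A \emph{marker of level $j$}, for $1\le j\le K$, is an occurrence in $W$ of a word
$$
\ct^{\pm1}(\at\bt)^{\pm e(i,j)}\ct^{\pm1}.
$$
Its middle factor is its \emph{core}. It \emph{represents} $\xt_i$ or $\xt_i^{-1}$ according to the sign of the exponent in the core. We will use two properties.
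\begin{itemize}
\item For each $j$, the markers of level $j$ represent the letters of $w$, in cyclic order.
\item The colours of a subword determine whether it is a marker, and if so its level and the letter it represents. The sign is positive if the colours of the core are $\at\bt\cdots\at\bt$, and negative if they are $\bt\at\cdots\bt\at$.
\end{itemize}

\subsection{Pairing the markers}\label{subsec:markers}

\begin{prop}\label{prop:pair}
Let $1\neq w\in[F_n,F_n]$ be cyclically reduced of length at most $n$. Let $S$ be a surface with $2-\chi(S)\le\beta$, whose boundary components $\partial_t$ are indexed by a subset $T_0\subset T$. Suppose that $\rho\colon\pi_1(S)\to G_0$ sends each $\partial_t$ to a $G_0$-conjugate of $\varphi_n(w)^t$. Then $S$ has genus at least $|T_0|\,\cl_{F_n}(w)$.
\end{prop}

The proof takes up this subsection. Divide $\partial_t$ into \emph{segments}, one for each letter of $W$, and divide each segment into $N$ edges. Label every edge in a segment for $\xt^{\pm1}$ by $(f_\xt^t)^{\pm1}$. The successive products of these labels, applied to $o$ and suitably translated, give $\rho$-equivariant boundary values. Segments inherit colours from $W$, and each $\partial_t$ carries its own copy of every marker. By Proposition \ref{prop:three}(2), the endpoints of any two lifted segments of different colours have overlap $O(1)$ in $X$.

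Extend the boundary values to a minimal diagram. It has $L\le N^2$ boundary edges. Apply Lemma \ref{lemma:cut}(ii). A \emph{coloured side} is the union of all whole segments in one of the arcs of $\partial S$, provided there are any. There are at most $2\beta$ coloured sides. Consider the faces which have a coloured side. Their boundary walks alternate between coloured sides and possibly empty \emph{gaps}. At most $2\beta$ segments are cut, so the gaps have $O(\beta N)$ edges in total.

\subsubsection{Passing to trees}

For each such face, lift its boundary walk and apply (H1) to the images of the endpoints of the segments in its coloured sides. There are at most $2N$ of these points. Realize each segment as the geodesic between its endpoints in the tree. There is an $\eta=O(\log N)$ such that two segments of different colours share an arc of length at most $\eta$. A segment of colour $\xt$ on $\partial_t$ has length $N\tau(f_\xt^t)+o(N)$.

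Thus consecutive segments backtrack by at most $\eta$. Removing these backtracks turns each coloured side into a geodesic. This geodesic is divided into coloured \emph{pieces}, each obtained from a segment by removing at most $\eta$ at either end. Choose $N_0$ so large that the following hold for all $N\geq N_0$, where $\kappa>0$ is a constant.
\begin{itemize}
\item[(P1)] Every piece is longer than both $2\eta$ and $\kappa N$.
\item[(P2)] Pieces of colour $\at$ from different boundary components differ in length by more than $2\eta$.
\end{itemize}
For (P2) we use Proposition \ref{prop:three}(3). Realizing the gaps by geodesics as well, we obtain a closed geodesic polygon with at most $4\beta$ sides. Its image is a tree with at most $4\beta$ branch points. A marker which lies in a coloured side is identified with the union of its pieces.

Call a marker \emph{bad} if it does not lie in a coloured side, or if it meets a gap, a vertex of its polygon or a branch point of the image of its polygon.

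\begin{claim}\label{claim:bad}
There are $O(\beta^2)$ bad markers, with a constant independent of $C_0$.
\end{claim}

\begin{proof}
Every segment lies in at most two markers, so the cuts of $\partial S$ break $O(\beta)$ markers. Fix a coloured side. It contains $O(\beta)$ vertices and branch points, and it meets the gaps in at most $2\beta$ arcs of total length $O(\beta N)$. By (P1) these points and arcs meet $O(\beta)$ of its pieces. Now sum over the coloured sides.
\end{proof}

Choose $C_0$ larger than this constant. Then there is a level $j\in\{1,\dots,K\}$ at which no marker is bad. We fix it.

\subsubsection{Parallel markers}

\begin{claim}\label{claim:parallel}
Let $J$ be a marker of level $j$ on $\partial_t$ which represents $\xt_i^{\pm1}$, and let $\sigma$ be a side of the same polygon which meets $J$. Then $\sigma$ is a coloured side from $\partial_t$ and contains a marker of level $j$ representing $\xt_i$ or $\xt_i^{-1}$. Corresponding endpoints of the two cores are at distance at most $\eta$, and both cores read $\at\bt\cdots\at\bt$ in the same direction of the tree.
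\end{claim}

\begin{proof}
Since $J$ is not bad, $\sigma$ is a coloured side and contains all of $J$. Identify $\sigma$ with a real interval. It carries its own division into pieces, and a second one along $J$. Pieces which overlap by more than $\eta$ have the same colour.

Let $z$ be a point between two pieces of $J$. Then $\sigma$ has a division point $z'$ with $|z-z'|\le\eta$. Otherwise one piece of $\sigma$ would overlap both pieces at $z$ by more than $\eta$, although they have different colours. By (P1), the pieces to the left of $z$ and $z'$ overlap by more than $\eta$, and so have the same colour. The same holds on the right.

Let $z_1<z_2$ be consecutive such points of $J$. We claim that $[z_1',z_2']$ is a single piece of $\sigma$. Its first and last pieces have the colour of $[z_1,z_2]$. A second piece would have another colour, so it would not be the last. By (P1) it would lie inside $[z_1,z_2]$, which is impossible.

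Hence a run of pieces of $\sigma$ has the same colours as $J$, with division points moved by at most $\eta$. This run is a marker of level $j$ representing $\xt_i$ or $\xt_i^{-1}$. Corresponding pieces of colour $\at$ differ in length by at most $2\eta$, so $\sigma$ comes from $\partial_t$ by (P2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Label a marker of level $j$ on $\partial_t$ which represents $\xt_i^{\pm1}$ by a new letter $\xt_{t,i}^{\pm1}$. We show that the labels around each face spell a freely trivial word.

In the polygon of the face, choose a maximal family of markers of level $j$ with pairwise disjoint cores. Put a \emph{gate} at the midpoint of each chosen core. Give it the letter $\xt_{t,i}$ of its marker, and orient it in the direction in which the core reads $\at\bt\cdots\at\bt$. A path in the tree reads this letter or its inverse whenever it crosses the gate.

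By Claim \ref{claim:parallel}, the polygon crosses a gate only inside the core of a marker of level $j$, and it then reads the label of that marker. Conversely, let $J'$ be a marker of level $j$ on a side $\sigma$. Its core meets the core of a chosen marker $J$. Distinct cores on $\sigma$ are more than $2\eta$ apart, since a piece of colour $\ct$ lies between them. So $J'$ is the marker which Claim \ref{claim:parallel} provides for $J$ and $\sigma$, and its core contains the gate of $J$. It contains no other gate, since two cores whose endpoints are within $\eta$ of its own would intersect. The word of labels is therefore the word read at the gates by a closed path in a tree. Such a word is freely trivial.

A free reduction of this word joins the markers of level $j$ in inverse pairs by disjoint arcs in the face. Doing this in every face gives disjoint arcs in $S$. Each arc has both ends on the same $\partial_t$, and the arcs ending on $\partial_t$ form a pairing of $w$. By Theorem \ref{thm:pairing}, a regular neighbourhood of $\partial_t$ and its arcs has genus at least $\cl_{F_n}(w)$. These $|T_0|$ subsurfaces are disjoint, so their genera add up to at most the genus of $S$.
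\end{proof}

\subsection{Proof of Theorem \ref{theorem:transfer}}\label{subsec:finish}

\begin{proof}
We may assume that $w$ is non-trivial and cyclically reduced. Let $k=\cl_G(\varphi_n(w))$. Then $k\le\cl_{F_n}(w)\le n$. Choose $\rho\colon\pi_1(S_k)\to G$ sending the boundary to $\varphi_n(w)$, and let $S\to S_k$ be the cover corresponding to $\rho^{-1}(G_0)$. Its sheets correspond to distinct cosets $G_0t$, with $t$ in a subset $T_0\subset T$. Let $d=|T_0|$.

All conjugates of $\varphi_n(w)$ lie in $G_0$. Hence $S$ has one boundary component for each $t\in T_0$, and it maps to a $G_0$-conjugate of $\varphi_n(w)^t$. As $\chi(S)=d(1-2k)$, we have $2-\chi(S)\le\beta$, and $S$ has genus $dk-d+1$. Proposition \ref{prop:pair} gives
$$
d\,\cl_{F_n}(w)\le dk-d+1\le dk .
$$
Thus $\cl_{F_n}(w)=k$.
\end{proof}

\begin{rmk}
In Theorem \ref{theorem:transfer}, separated loxodromics cannot be replaced by independent ones. The group $\mathrm{SL}_2(\Z[1/2])$ acts on a tree with independent loxodromics, but its commutator length is bounded, by bounded elementary generation \cite{Morris}.
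\end{rmk}

\section{CL-$F$ has a gap}\label{sec:gap}

Here we prove Theorem \ref{theorem:gap}. Digraphs are finite and may have parallel arcs, but no loops. A digraph is \emph{balanced} if in-degree and out-degree agree at each vertex. We write $\nu(\Dcl)$ for the largest number of arc-disjoint directed cycles in $\Dcl$.

\subsection{$\nu$ via $\cl$}

Let $\Dcl$ be balanced, with arcs $u_l\to v_l$ for $1\le l\le E$, where $E\ge2$. Let $F$ be free on the vertices of $\Dcl$ and on further letters $s_1,\dots,s_E$. The word
$$
w_\Dcl=\prod_{l=1}^E s_l\,u_l\,v_l^{-1}\,s_l^{-1}
$$
is cyclically reduced and lies in $[F,F]$. The next formula parallels one for the interchange distance of strings \cite{Amir}.

\begin{lemma}\label{lemma:cycles}
$\cl_F(w_\Dcl)=E-\nu(\Dcl)$.
\end{lemma}

\begin{proof}
Draw an arc $\xt\to\yt^{-1}$ for each corner $\xt\yt$ of $w_\Dcl$. The resulting digraph is the disjoint union of three parts: a copy of $\Dcl$, its subdivided reverse with arcs $v_l^{-1}\to s_l\to u_l^{-1}$, and one cycle through the $s_l^{-1}$. The orbits of any pairing are arc-disjoint closed directed walks in this digraph. So there are at most $2\nu(\Dcl)+1$ orbits.

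As $\Dcl$ is balanced, a largest family of arc-disjoint cycles uses all arcs. Pair $s_l$ with $s_l^{-1}$, and pair $v_l^{-1}$ with $u_{l'}$ whenever arc $l'$ follows arc $l$ in this family. This pairing has $2\nu(\Dcl)+1$ orbits. Now apply Theorem \ref{thm:pairing} with $|w_\Dcl|=4E$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:gap}}

We use the PCP theorem in the following form \cite[Section 2.1]{Feige}. Consider $3$-CNF formulas in which every clause has three distinct variables and every variable occurs five times. For some $\gamma>0$ it is NP-hard to distinguish satisfiable formulas from those for which every assignment violates more than a fraction $\gamma$ of the clauses.

We encode such a formula by a directed version of Holyer's tori \cite{Holyer}. For a large constant $\lambda$, take the Cayley digraph of $(\Z/\lambda)^2$ with generators $(1,0)$, $(0,1)$, $(-1,-1)$. Its directed triangles are the faces of a triangulated torus. Colour them black and white so that each arc lies in one face of each colour.

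Take one torus for each variable. For each occurrence of the variable, reserve a face, called a \emph{port}, which is black if the occurrence is positive and white if it is negative. Choose the ports so that no two have common or adjacent vertices. For each clause, identify its three ports to one directed triangle and double the three arcs of this triangle. The resulting digraph $\Dcl$ is balanced and has no cycles of length less than $3$. Its number $E$ of arcs is at most a constant times the number of clauses.

Every arc between port vertices belongs to a clause triangle. It follows that every directed triangle of $\Dcl$ is, up to the choice of parallel arcs, a clause triangle or a non-port face of one torus. We let \emph{true} correspond to selecting all black non-port faces of a torus, and \emph{false} to selecting all white ones. Either selection uses each non-port arc of the torus once. It uses the arcs of a port once each if the literal of that port is false, and not at all otherwise.

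\begin{claim}
If the formula is satisfiable, then $\nu(\Dcl)=E/3$.
\end{claim}

\begin{proof}
Select faces according to a satisfying assignment. Each clause has at most two false literals, so the two copies of its triangle suffice. Adding the unused copies gives a partition of all arcs into triangles.
\end{proof}

\begin{claim}
If $\nu(\Dcl)\ge(1-2\epsilon)E/3$, then some assignment violates at most $40\epsilon E$ clauses.
\end{claim}

\begin{proof}
Suppose that a largest family of arc-disjoint cycles contains $s$ triangles. Then $\nu(\Dcl)\le s+(E-3s)/4$, so these triangles miss $E-3s\le8\epsilon E$ arcs. Call a torus \emph{intact} if they cover all its non-port arcs. In an intact torus, exactly one of any two adjacent non-port faces belongs to the family. The non-port faces are connected under adjacency, because the ports are vertex-disjoint. So the family makes one of the two selections above. Assign the corresponding value to this variable, and arbitrary values to variables whose tori are not intact.

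A clause whose three tori are intact is satisfied, as its arcs have only two copies. At most $8\epsilon E$ tori are not intact, and each meets five clauses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:gap}]
Choose $\epsilon$ so that $40\epsilon E$ is always at most $\gamma$ times the number of clauses. Take $w=w_\Dcl$ and $k=2E/3$, which is an integer. By Lemma \ref{lemma:cycles} and the two claims, the two kinds of formulas give $\cl_F(w)=k$ and $\cl_F(w)>(1+\epsilon)k$ respectively.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{sec:main}

It remains to check membership in NP. The torsion-free case is in \cite{KMTV}, and Lemma \ref{lemma:cut} gives a short proof which allows torsion.

\begin{lemma}\label{lemma:np}
If $G$ is hyperbolic, then CL-$G$ is in NP.
\end{lemma}

\begin{proof}
Let $X$ be the Cayley graph, and use diagrams with values in its vertex set $G$. Such a diagram amounts to a labelling of the oriented edges by elements of length at most $D$, with trivial product around each triangle. This can be checked in polynomial time, and so can the case $k=0$, which is the word problem. Let $k\ge1$, and suppose that a word of length $L\ge1$ has commutator length at most $k$. Among diagrams on $S_k$ whose boundary spells this word, take one with the fewest triangles, or equivalently the fewest vertices. By Lemma \ref{lemma:cut}(i) it suffices to show that its largest depth $R$ is $O(L+k^2)$.

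Suppose that $R\ge L$. By Lemma \ref{lemma:cut}(i), at least half of the depths $r<R$ satisfy $\alpha(r)\le l$, for some $l=O(k)$. Let $\gamma$ be a path of $R$ edges from $\partial S_k$ to a deepest vertex. Joining the midpoints of the edges between depths $r$ and $r+1$ across triangles gives disjoint simple closed curves. One of them, $c_r$, crosses $\gamma$, and it does so exactly once. It crosses at most $\alpha(r)$ edges.

Let $C'$ be a large constant. If $R\ge10C'kl$, we can choose $3k$ depths $r\le R-C'l$ with $\alpha(r)\le l$, any two of which differ by at least $C'l$. Among $3k$ disjoint simple closed curves in $S_k$, one bounds a disc or two cobound an annulus. For our curves $c_r$, this region contains at least $C'l$ vertices of $\gamma$.

Subdivide the diagram along the boundary of the region, giving each new vertex the value of an endpoint of its edge. This adds at most $2l$ vertices. A disc can now be refilled with $O(l)$ vertices by (H2). So can an annulus: its boundary words are conjugate, and conjugate words of length $O(l)$ in a hyperbolic group have a conjugator of length $O(l)$; see \cite{BRS}. For large $C'$ the new diagram has fewer vertices, a contradiction. Hence $R=O(kl)=O(k^2)$.
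\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Given an instance $(w,k)$ of the problem in Theorem \ref{theorem:gap}, put $n=|w|$ and regard $w$ as an element of $F_n$. Fix words for $f_\at,f_\bt,f_\ct$ in the generators of $G$. By Theorem \ref{theorem:transfer}, a word for $\varphi_n(w)$ can be computed in polynomial time, and $\cl_G(\varphi_n(w))=\cl_{F_n}(w)$. This proves hardness with the $\epsilon$ of Theorem \ref{theorem:gap}. Non-elementary hyperbolic groups have property (S) by Lemma \ref{lemma:examples}, and Lemma \ref{lemma:np} gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corr:dichotomy}]
(i) Suppose that $G$ has a normal free abelian subgroup $A$ of finite index. Every element of $[A,G]$ is a product of $[G:A]$ commutators. The quotient $G/[A,G]$ has centre of finite index, so its commutator subgroup is finite by Schur's theorem. Thus $\cl_G$ is bounded. For each $k$ below the bound, and each choice of cosets of $A$ for the $2k$ unknowns, the commutator equation is a linear system over $\Z$. So CL-$G$ is in P.

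If $G$ is not virtually abelian, then Lemma \ref{lemma:examples} gives property (S), as follows. A non-elementary subgroup of a hyperbolic group is acylindrically hyperbolic. In a mapping class group, a finite index subgroup of $G$ has a quotient with a non-elementary WPD action on a curve graph \cite{BF}. In $\mathrm{Out}(F_n)$, pass to a finite index subgroup and restrict to invariant proper free factors for as long as the image is not virtually abelian. By \cite[Theorems B and C]{HM}, a finite index subgroup of the resulting group has a non-elementary action with a WWPD element. In a Coxeter group, a finite index subgroup of $G$ maps onto a non-abelian free group \cite{MV}. Finally, right-angled Artin groups embed in Coxeter groups \cite{DJ}.

(ii) Cyclic groups are covered by (i). A non-cyclic one-relator group is an HNN extension with finitely generated free associated subgroups \cite[IV.5]{LS}. If both are proper, Lemma \ref{lemma:examples} applies. Otherwise $G$ is an ascending HNN extension of some $F_r$. For $r\le1$ it is $\Z$ or a solvable Baumslag--Solitar group. Then every element of $[G,G]$ is a commutator and the word problem is in P, so CL-$G$ is in P.

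Let $r\ge2$. If the extension is defined by an automorphism, then $G$ is acylindrically hyperbolic or virtually $F_r\times\Z$ \cite{GH}. If it is strictly ascending, a finite index subgroup maps onto a non-elementary hyperbolic group, by the recent preprint \cite{SQ}. In each case $G$ has property (S). Groups with property (S) contain non-abelian free subgroups, so none of the hard cases is solvable.
\end{proof}

\end{document}
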